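\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vo}{Vol}

\begin{document}
\title{\bf A short proof of Lempert's theorem on inscribed ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32T, 32U05, 52A40}

\begin{abstract}
We give a short, self-contained proof of Lempert's results on hermitian ellipsoids of largest volume in a
pseudoconvex domain. Both the characterization and the uniqueness of the maximizer come from the
subharmonicity of one function, minus the logarithm of a boundary distance.
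\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\bC^n$ be a pseudoconvex domain. Thus $\Omega$ carries a continuous plurisubharmonic
function $u$ whose sublevel sets $\{u\le c\}$ are compact, an exhaustion function
\cite[Theorem 2.6.7, Definition 2.6.8]{H91}. By an ellipsoid we mean a set
\[
E_h=\{z\in\bC^n:h(z,z)<1\},
\]
with $h$ a positive definite hermitian form. Which ellipsoids contained in $\Omega$ have the largest volume?
Call these maximal. For convex bodies in $\bR^n$ the question goes back to John \cite{J48}, see also
\cite{B92,GS05}, and for convex bodies in $\bC^n$ it was studied by Arocha, Bracho, and Montejano
\cite{A+22}. In the pseudoconvex case Lempert \cite{L26} answered it by the following two theorems.

\begin{thm}
Every bounded pseudoconvex domain $\Omega\subset\bC^n$ containing $0$ has a maximal ellipsoid.
An ellipsoid $E_h\subset\Omega$ is maximal precisely when $\partial\Omega\cap\partial E_h$ carries a
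(positive) Borel measure $\mu$ with
\begin{equation}\label{john}
\int h(Tz,z)\,d\mu(z)=\tr T\qquad\text{for all linear }T:\bC^n\to\bC^n.
\end{equation}
\end{thm}

\begin{thm}
If, in addition, every holomorphic map of a disc into $\partial\Omega$ is constant, then $\Omega$ has only one
maximal ellipsoid. Without this hypothesis it may have several.
\end{thm}

Lempert derives these from a third result. If $A$ is a positive self adjoint operator on $(\bC^n,h)$, the
path $A^tE_h$, $0\le t\le1$, is called the geodesic from $E_h$ to $AE_h$.

\begin{thm}
If a pseudoconvex domain, bounded or not, contains two ellipsoids, then it contains each ellipsoid on the
geodesic between them.
\end{thm}

The purpose of this note is to prove all three theorems more simply. For self adjoint $T$ and $s\in\bC$ we
consider the distance $d(s,\zeta)$ from a point $\zeta$ to the complement of $e^{-sT}\Omega$. The function
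$-\log d(\cdot,\zeta)$ is subharmonic, and we use this at two points $\zeta$. At $\zeta=0$ it depends on
$\re s$ only, so it is convex. This gives Theorem 1.3 at once, and Theorem 1.1 in a few more lines. At
$\zeta=z/2$, where $z$ is a contact point, it has an interior maximum, so it is constant. This produces the
disc in $\partial\Omega$ needed for Theorem 1.2.

In \cite{L26}, the only earlier proof we know of, these are two separate arguments. Theorem 1.3 is reached in
three stages: a maximum principle on a strip, for a geodesic already known to lie in $\Omega$; a deformation
through a family of geodesics; and an approximation. Uniqueness then calls for a further proposition on
pseudoconvex sets in $\bC^2$, which rests on a quoted theorem about directional distances. Here
Proposition 2.1 takes the place of all this. We prove it directly from the definition of pseudoconvexity, and
otherwise need only basic properties of subharmonic functions of one variable and separation by hyperplanes.

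Much of what follows is borrowed. Proposition 2.1 and its proof are an instance of the classical theory of
boundary distances, begun by Hartogs; compare \cite[Theorem 2.6.7]{H91} and \cite[Chapter I, (7.2)]{D12}.
The idea of letting the parameter of a geodesic be complex, the use of the midpoint and of \eqref{john} in
the uniqueness proof, and the example in section 4 are from \cite{L26}. A related convexity argument, for
K\"ahler potentials, is in \cite[Proposition 2.2]{L24}. Obtaining $\mu$ by separation is John's idea. What we
add is the observation that the one function $d$, taken at $0$ and at $z/2$, is enough.

\section{The inradius along geodesics}

Write $B$ for the open unit ball of the standard inner product $\langle\,,\rangle$, and $\cH$ for the real
vector space of self adjoint operators on $\bC^n$. The theorems are invariant under linear changes of
coordinates, so any one ellipsoid may be taken to be $B$. By polar decomposition every ellipsoid is $e^TB$
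for some $T\in\cH$. Its volume is $e^{2\tr T}\vo B$, and the geodesic from $B$ to it is $e^{tT}B$.

In this section $\Omega\ne\bC^n$ is a pseudoconvex domain containing $0$, with exhaustion function $u$.
Fix $T\in\cH$, and for $s\in\bC$, $\zeta\in\bC^n$ put
\[
d(s,\zeta)=\min\{|e^{-sT}w-\zeta|:w\notin\Omega\}.
\]
This is the radius of the largest open ball about $\zeta$ that $e^{sT}$ maps into $\Omega$. It is continuous,
because locally in $(s,\zeta)$ only a bounded set of points $w$ competes for the minimum.

\begin{prop}
For each $\zeta$, the function $-\log d(\cdot,\zeta)$ is subharmonic on $\{s\in\bC:e^{sT}\zeta\in\Omega\}$.
\end{prop}

\begin{proof}
Let $D$ be a closed disc in this open set, and $g$ a holomorphic polynomial such that
$-\log d(\cdot,\zeta)\le\re g$ on $\partial D$. It suffices to prove the same inequality on $D$
\cite[Theorem 1.6.3]{H91}. The inequality holds at $s$ if and only if
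\[
f_b(s)=e^{sT}\big(\zeta+e^{-g(s)}b\big)\in\Omega\qquad\text{for all }b\in B.
\]
So $M(b)=\max_{\partial D}u\circ f_b$ is defined and continuous on all of $B$, and we must show that
$W=\{b\in B:f_b(D)\subset\Omega\}$ equals $B$. The set $W$ is open and contains $0$. For $b\in W$ the
maximum principle gives $f_b(D)\subset\{u\le M(b)\}$. As $M$ is locally bounded on $B$ and the sublevel sets of
$u$ are compact, $W$ is also closed in $B$. Hence $W=B$.
\end{proof}

Now let
\[
r(T)=d(1,0)=\min\{|e^{-T}w|:w\in\partial\Omega\},
\]
the inradius of $e^{-T}\Omega$ about $0$. Like $d$, it is continuous, as a function of $T\in\cH$. It is positive,
and for $\rho>0$
\begin{equation}\label{in}
\rho e^TB\subset\Omega\quad\text{if and only if}\quad\rho\le r(T).
\end{equation}

\begin{prop}
For each $T\in\cH$, the function $t\mapsto\log r(tT)$ is concave on $\bR$.
\end{prop}

\begin{proof}
If $s=t+i\tau$, then $d(s,0)=r(tT)$, because $e^{i\tau T}$ is unitary. Thus $-\log d(s,0)$ is subharmonic on
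$\bC$ and independent of $\im s$. It is therefore a convex function of $\re s$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
We may assume that $\Omega\ne\bC^n$ and that the ellipsoids are $B$ and $e^TB$. By \eqref{in}, $r(tT)\ge1$ for
$t=0,1$. By concavity the same holds for $0\le t\le1$, that is, $e^{tT}B\subset\Omega$.
\end{proof}

\section{The proof of Theorem 1.1}

Let $\cH_0=\{T\in\cH:\tr T=0\}$. Every ellipsoid can be written $\rho e^TB$ with $\rho>0$ and $T\in\cH_0$, and
then its volume is $\rho^{2n}\vo B$. By \eqref{in}, maximizing volume therefore amounts to maximizing $r$ on
$\cH_0$. If $\Omega\subset RB$, then $r(T)\le R/\|e^T\|$. This tends to $0$ as $T\to\infty$ in $\cH_0$, since the
largest eigenvalue of $T\in\cH_0$ is at least $\|T\|/n$. So $r$ attains its maximum, and a maximal ellipsoid
exists.

For the characterization we may take $E_h=B\subset\Omega$. With $C=\partial\Omega\cap\partial B$, we show that
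the following are equivalent.
\begin{itemize}
\item[(a)] $B$ is maximal, that is, $r\le1$ on $\cH_0$.
\item[(b)] For each $T\in\cH_0$ there is a $z\in C$ with $\langle Tz,z\rangle\ge0$.
\item[(c)] Some Borel measure $\mu$ on $C$ satisfies \eqref{john}.
\end{itemize}

(a)$\Rightarrow$(b). For $t>0$ choose $w_t\in\partial\Omega$ with $|e^{-tT}w_t|=r(tT)\le1$. Since
$e^{-2tT}\ge\Id-2tT$ and $|w_t|\ge1$,
\[
1\ge|e^{-tT}w_t|^2\ge1-2t\langle Tw_t,w_t\rangle.
\]
So $\langle Tw_t,w_t\rangle\ge0$. As $t\to0$ the $w_t$ have a limit point $z\in\partial\Omega$. It satisfies
$|z|=1$ and $\langle Tz,z\rangle\ge0$.

(b)$\Rightarrow$(a). Given $T\in\cH_0$, take $z$ as in (b). Then $r(0)=1$, and as $t\to0^+$,
\[
r(tT)^2\le|e^{-tT}z|^2=1-2t\langle Tz,z\rangle+O(t^2)\le1+O(t^2).
\]
By Proposition 2.2, $\log r(T)\le t^{-1}\log r(tT)\le O(t)$. Hence $r(T)\le1$.

(b)$\Leftrightarrow$(c). View $z$ as a column vector, so that $\langle Tz,z\rangle=\tr(Tzz^*)$. The linear forms
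on $\cH_0$ are $S\mapsto\tr(TS)$ with $T\in\cH_0$. Thus (b) says that no linear form is negative on all of the
compact set
\[
\{zz^*-\Id/n:z\in C\}\subset\cH_0.
\]
By the separation theorem this means that $0$ lies in the convex hull of the set. Equivalently,
$\int zz^*\,d\nu(z)=\Id/n$ for some probability measure $\nu$ on $C$. On the other hand, \eqref{john} says
that $\int zz^*\,d\mu(z)=\Id$, which forces $\mu(C)=n$. The two conditions correspond under $\mu=n\nu$. \qed

\section{Uniqueness of maximal ellipsoids}

Theorem 1.2 needs one more consequence of Proposition 2.1.

\begin{prop}
Let $\Omega$ be a pseudoconvex domain, $T\in\cH$, and $e^{tT}B\subset\Omega$ for $-1<t<1$. If
$z\in\partial\Omega\cap\partial B$, then $e^{sT}z\in\partial\Omega$ for all $s\in\bC$ with $|s|<1$.
\end{prop}

\begin{proof}
For $|s|<1$ we have $e^{sT}B=e^{(\re s)T}B\subset\Omega$; in particular $e^{sT}z\in\overline\Omega$. The closed
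ball of radius $1/2$ about $z/2$ contains $z$, and all its other points are in $B$. Therefore
\[
d(s,z/2)\ge1/2,\qquad\text{with equality if and only if }e^{sT}z\notin\Omega.
\]
Equality holds at $s=0$. So the subharmonic function $-\log d(\cdot,z/2)$ attains its maximum over the unit disc
at the center, and is constant. Hence $e^{sT}z\notin\Omega$ whenever $|s|<1$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Write two maximal ellipsoids as $B$ and $e^{2T}B$, with $T\in\cH$. After the change of coordinates $e^{-T}$ they
become $e^{-T}B$ and $e^TB$. Their volumes agree, so $\tr T=0$. By Proposition 2.2, $e^{tT}B\subset\Omega$ for
$|t|\le1$. In particular $B$ is maximal too, and Theorem 1.1 supplies a measure $\mu$ on
$C=\partial\Omega\cap\partial B$. For $z\in C$, Proposition 4.1 shows that $s\mapsto e^{sT}z$ maps the unit disc
into $\partial\Omega$. By hypothesis this map is constant, so $Tz=0$. Then
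\[
\tr T^2=\int_C\langle T^2z,z\rangle\,d\mu(z)=0,
\]
whence $T=0$ and the two ellipsoids are equal.

To see that uniqueness can fail, let $m(x,y)=\max(2|xy|,|x|/2,|y|/2)$ and $\Omega=\{m<1\}\subset\bC^2$. This is a
bounded, star-shaped domain with exhaustion function $1/(1-m)$. Since $2|xy|\le|x|^2+|y|^2$, it contains
$\operatorname{diag}(p,1/p)B$ for $1/2\le p\le2$, and these ellipsoids all have the volume of $B$. The points
$(1,\pm1)/\sqrt2\in\partial\Omega\cap\partial B$ form an orthonormal basis, so unit masses placed at them satisfy
\eqref{john}. Thus $B$ is maximal, and so is every ellipsoid of the family.
\end{proof}

\begin{thebibliography}{A+22}

\bibitem[A+22]{A+22} Jorge Arocha, Javier Bracho, Luis Montejano, Extremal inscribed and circumscribed complex
ellipsoids. Beitr. Algebra Geom. 63 (2022) 349--358.

\bibitem[B92]{B92} Keith Ball, Ellipsoids of maximal volume in convex bodies. Geom. Dedicata 41 (1992) 241--250.

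\bibitem[D12]{D12} Jean-Pierre Demailly, Complex analytic and differential geometry. Online book, Institut
Fourier, Grenoble, 2012.

\bibitem[GS05]{GS05} Peter Gruber, Franz Schuster, An arithmetic proof of John's ellipsoid theorem. Arch. Math.
85 (2005) 82--88.

\bibitem[H91]{H91} Lars H\"ormander, An introduction to complex analysis in several variables, 3rd edition.
North Holland, Amsterdam, 1991.

\bibitem[J48]{J48} Fritz John, Extremum problems with inequalities as subsidiary conditions. Studies and Essays
Presented to R. Courant on his 60th Birthday, 187--204, Interscience, New York, 1948.

\bibitem[L24]{L24} L\'aszl\'o Lempert, Two variational problems in K\"ahler geometry. arXiv:2405.00869.

\bibitem[L26]{L26} L\'aszl\'o Lempert, Ellipsoids in pseudoconvex domains. arXiv preprint, February 2026.

\end{thebibliography}
\end{document}
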